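\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,noend,vlined]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\title{A Sharp Budget Threshold and the Power of Randomness in Linear-Query Submodular Maximization under a Knapsack Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study non-monotone submodular maximization under a knapsack constraint (SMK) when the algorithm may spend $\beta$ times the budget. The best possible ratio, $1/2-\eps$, was known to be reachable with linearly many value queries for $\beta=O(1/\eps)$. We show that for deterministic algorithms the right factor is exactly $2$. We give a deterministic $(1/2-\eps)$-approximation with $\beta=2$ and $O_\eps(n)$ queries. For every $\beta<2$, we prove that a deterministic algorithm needs $\Omega(n^2)$ queries to exceed the ratio $8/17\approx0.4706$, and this bound is tight when $\beta$ is close to $2$. Randomness breaks the barrier: for some $\beta<2$, a randomized algorithm attains $0.471$ with $O(n)$ queries. Thus, for bicriteria SMK, deterministic linear-query algorithms are strictly weaker than randomized ones. As a by-product, we obtain a deterministic linear-query $(4/9-\eps)$-approximation that respects the budget, improving on $1/4-\eps$.
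\end{abstract}

\noindent\textbf{Keywords}\enskip Submodular maximization, knapsack constraint, bicriteria optimization, query lower bounds, derandomization

\section{Introduction}

In \emph{submodular maximization under a knapsack constraint (SMK)}, we are given a non-negative submodular function $f$ on a ground set $V$ of size $n$, positive costs $c$, and a budget $B$. We seek a set $O$ of maximum value subject to $c(O)\le B$. The function is available through a value oracle, and on large inputs the number of queries decides whether an algorithm can be used.

With polynomially many queries, the ratio $0.401$ of Buchbinder and Feldman~\cite{BF24} was recently raised to $4/9$ by Aggarwal and Lu~\cite{AL26} and to $2\sqrt3-3\approx0.464$ by Aggarwal and Du~\cite{AD26}. These algorithms are randomized. The hardness bound $0.478$~\cite{OV11,Qi22} was lowered to $8/17$ by Feldman and Kuhnle~\cite{FK26} and to $0.4705$ in~\cite{AL26}.

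With linearly many queries, Pham et al.~\cite{PTHT23} obtained $1/4-\eps$ using randomness and $1/6-\eps$ without it. The deterministic ratio was improved to $1/5-\eps$ by Pham~\cite{Pham25} and to $1/4-\eps$ by Liu and Zhang~\cite{LZ26}, who asked whether any linear-query algorithm can beat $1/4$.

The algorithm of~\cite{LZ26} relies on \emph{bicriteria SMK}. An $(\alpha,\beta)$-approximation always returns a set $S$ with $c(S)\le\beta B$, and it guarantees $f(S)\ge\alpha f(O)$, in expectation if it is randomized. No value of $\beta$ allows a constant $\alpha>1/2$ with subexponentially many queries~\cite{FMV11}. Crawford~\cite{Cra23} reached $\alpha=1/2-\eps$ with $\beta=O(1/\eps^2)$. Feldman and Kuhnle~\cite{FK25} reduced $\beta$ to $O(1/\eps)$, and Liu and Zhang obtained the same guarantee with linearly many queries.

In each of these results, $\beta$ grows without bound as $\alpha$ approaches $1/2$. Moreover, the known linear-query guarantees show no advantage for randomized algorithms. This leaves two questions.
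\begin{center}
\emph{How much extra budget does a linear-query algorithm need to reach the ratio $1/2$?\\ Can deterministic linear-query algorithms always do as well as randomized ones?}
\end{center}

\subsection{Our Contributions}

We settle the first question for deterministic algorithms, and we answer the second in the negative for bicriteria SMK. Table~\ref{tab} compares our results with earlier work.

\begin{theorem}\label{thm:upper}
For every $\eps>0$, SMK has a deterministic $(1/2-\eps,\,2)$-approximation that makes $O_\eps(n)$ queries. It also has a deterministic $(4/9-\eps,\,1)$-approximation that makes $O_\eps(n)$ queries.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $\alpha>8/17$ and $1\le\beta<2$. Every deterministic $(\alpha,\beta)$-approximation for SMK makes $\Omega(n^2)$ queries in the worst case.
\end{theorem}

\begin{theorem}\label{thm:rand}
There is a constant $\beta_0<2$ such that SMK has a randomized $(0.471,\,\beta_0)$-approximation that makes $O(n)$ queries.
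\end{theorem}

The best ratio of deterministic linear-query algorithms therefore lies in $[4/9,8/17]$ for all $\beta\in[1,2)$, and jumps to $1/2$ at $\beta=2$. Since $0.471>8/17$, Theorems~\ref{thm:lower} and~\ref{thm:rand} give a quadratic separation between deterministic and randomized query complexity. The jump is caused by the limit on queries, as the next statement shows.

\begin{corollary}\label{cor}
The following holds.
\begin{enumerate}
\item If $33/17<\beta<2$ and $8/17<\alpha<(\beta-1)/2$, the deterministic query complexity of $(\alpha,\beta)$-approximation is $\Theta(n^2)$.
\item For every $\beta\in[1,2]$, a deterministic algorithm with $n^{O_\eps(1)}$ queries attains the ratio $4\beta/(\beta+2)^2-\eps$. For $\beta\ge1.22$ and small $\eps$, this exceeds $8/17$.
\end{enumerate}
\end{corollary}

The constant hidden in Theorem~\ref{thm:upper} is $2^{\mathrm{poly}(1/\eps)}$, whereas the constants in~\cite{LZ26} are polynomial. Our $\beta_0$ is very close to $2$, and we do not prove a separation at $\beta=1$.

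\begin{table}[t]
\centering
\caption{Bounds for non-monotone SMK with ratio $\alpha$ and budget factor $\beta$.}\label{tab}
\begin{tabular}{lcccc}
\hline
Reference & Type & $\alpha$ & $\beta$ & Queries\\
\hline
Aggarwal and Du~\cite{AD26} & Rand. & $2\sqrt3-3-\eps$ & $1$ & $n^{O_\eps(1)}$\\
Pham et al.~\cite{PTHT23} & Rand. & $1/4-\eps$ & $1$ & $O_\eps(n)$\\
Liu and Zhang~\cite{LZ26} & Det. & $1/4-\eps$ & $1$ & $O_\eps(n)$\\
Crawford~\cite{Cra23} & Det. & $1/2-\eps$ & $O(1/\eps^2)$ & $O_\eps(n^2)$\\
Feldman and Kuhnle~\cite{FK25} & Det. & $1/2-\eps$ & $O(1/\eps)$ & $O_\eps(n^2)$\\
Liu and Zhang~\cite{LZ26} & Det. & $1/2-\eps$ & $O(1/\eps)$ & $O_\eps(n)$\\
\hline
\textbf{Theorem~\ref{thm:upper}} & Det. & $1/2-\eps$ & $2$ & $O_\eps(n)$\\
\textbf{Theorem~\ref{thm:upper}} & Det. & $4/9-\eps$ & $1$ & $O_\eps(n)$\\
\textbf{Theorem~\ref{thm:lower}} & Det. & $>8/17$ & $<2$ & $\Omega(n^2)$\\
\textbf{Theorem~\ref{thm:rand}} & Rand. & $0.471$ & $\beta_0<2$ & $O(n)$\\
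\hline
\end{tabular}
\end{table}

For Theorem~\ref{thm:upper}, we reduce the instance to a pool of cheap elements. On the pool we run deterministic passes of double greedy~\cite{BFNS15}, steered by a vector $p$ that is learned by gradient ascent~\cite{Zin03}. The map $p\mapsto p/(\lambda+p)$, the processing order and the constant $1+\lambda+1/(4\lambda)$ come from a continuous inequality of Aggarwal and Lu~\cite{AL26}, in the parametrized form used in~\cite{AD26}. Taking $\lambda=1/2$ there suggests the factor $2$. Our part is a discrete version that needs no randomness and only constantly many passes. The reduction combines splitting~\cite{BF25}, repeated greedy~\cite{GRST10,FK25} and the guessing of marginal values~\cite{EN19}.

For Theorem~\ref{thm:lower}, we start from the $8/17$ gadget of~\cite{FK26}, smoothed in the manner of~\cite{Von13}. We let one hidden element take almost the whole budget, so that only one candidate for it can be bought when $\beta<2$. A dimension argument shows that testing a candidate deterministically takes $\Omega(n)$ queries. For Theorem~\ref{thm:rand}, we give each candidate a score that constantly many random queries can estimate.

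\subsection{Paper Organization}

Section~\ref{sec:pre} fixes notation and collects tools. Sections~\ref{sec:det}, \ref{sec:lower} and~\ref{sec:rand} prove Theorems~\ref{thm:upper}, \ref{thm:lower} and~\ref{thm:rand}, respectively. Section~\ref{sec:conc} lists open problems.

\section{Preliminaries}\label{sec:pre}

We write $f(e\mid S)=f(S+e)-f(S)$ and $z^+=\max\{z,0\}$. For weights $\mu$ on elements, $\mu(S)=\sum_{e\in S}\mu(e)$. We assume $c(e)\le B$ for all $e$. Throughout, $\eps$ is sufficiently small, $m=1/\eps$ is an integer, and $O(\cdot)$ hides absolute constants.

\begin{lemma}[\cite{PTHT23}]\label{lem:est}
A deterministic algorithm with $O(n)$ queries finds a number $\Gamma$ with $f(O)\le\Gamma\le19f(O)$.
\end{lemma}

We assume $\Gamma>0$, since otherwise $\varnothing$ is optimal. Any set $S$ can be partitioned into at most $1+2c(S)/B$ feasible sets. As $f$ is subadditive,
\begin{equation}\label{eq:bound}
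f(S)\le(1+2c(S)/B)\,\Gamma .
\end{equation}

\begin{lemma}[{\cite[Lemma 2.2]{BFNS14}}]\label{lem:damage}
Let $A\subseteq V$, and let $D$ be a random set containing each element with probability at most $q$. Then $\E f(A\cup D)\ge(1-q)f(A)$ and $\E f(A\setminus D)\ge(1-q)f(A)$.
\end{lemma}

The two bounds are the cited lemma applied to $D\mapsto f(A\cup D)$ and $D\mapsto f(A\setminus D)$. We mostly take $D$ to be uniform among $m$ disjoint sets, so that $q=\eps$.

A \emph{pass} for a submodular function $g$ on a set $W$ starts with $X=\varnothing$ and $Y=W$ and visits the elements in some order. At $e$ it computes
\[
a_e=g(X+e)-g(X),\qquad b_e=g(Y-e)-g(Y).
\]
It then either accepts $e$ and adds it to $X$ ($s_e=1$), or rejects $e$ and removes it from $Y$ ($s_e=0$). At the end $X=Y$, and we call this set $S$.

\begin{lemma}[\cite{BFNS15}]\label{lem:pass}
In every pass, $a_e+b_e\ge0$ and $g(S)=g(\varnothing)+\sum_e s_ea_e=g(W)+\sum_e(1-s_e)b_e$. If $Q\subseteq W$ has indicator vector $o$, then
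\[
g(Q)\le g(S)+\sum_e\big[o_e(1-s_e)a_e+(1-o_e)s_eb_e\big].
\]
\end{lemma}

\begin{proof}
The first claim is submodularity, and the identities telescope. The set $(Q\cup X)\cap Y$ moves from $Q$ to $S$ and stays between $X$ and $Y$. Its value drops by at most $a_e$ when some $e\in Q$ is rejected, and by at most $b_e$ when some $e\notin Q$ is accepted. Other steps leave it unchanged.
\end{proof}

The last tool is a thresholded form of the splitting procedure of~\cite{BF25}.

\begin{lemma}\label{lem:screen}
Let $c(Z)\le2B$, $V'\subseteq V\setminus Z$ and $\tau\ge4\Gamma/B$. With $O(n/\eps)$ queries one can deterministically find disjoint sets $R_1,\dots,R_m\subseteq V'$ with union $R$, and positive weights $\mu$ on $V'$, such that for every $j$:
\begin{enumerate}
\item $f(Z\cup R_j)\ge f(Z)$ and $\tau c(R_j)\le\mu(R_j)\le10\Gamma$;
\item $f(e\mid Z\cup R_j)\le\mu(e)$ for all $e\in V'\setminus R_j$, and $\mu(e)=\tau c(e)$ for $e\notin R$.
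\end{enumerate}
\end{lemma}

\begin{proof}
Scan $V'$ once. For each $e$, take $j$ maximizing $f(e\mid Z\cup R_j)$. If this marginal is at least $\tau c(e)$, add $e$ to $R_j$ and let $\mu(e)$ be the marginal. Otherwise let $\mu(e)=\tau c(e)$. Item~2 follows from submodularity. By~\eqref{eq:bound},
\[
\mu(R_j)=f(Z\cup R_j)-f(Z)\le5\Gamma+2\Gamma c(R_j)/B\le5\Gamma+\mu(R_j)/2,
\]
which gives item~1.
\end{proof}

\section{The Deterministic Algorithm}\label{sec:det}

For $\beta\in[1,2]$ put
\[
\lambda=\frac1\beta,\qquad \Lambda=1+\lambda+\frac1{4\lambda}=\frac{(\beta+2)^2}{4\beta}.
\]
Thus $\Lambda$ equals $9/4$, $49/24$ and $2$ for $\beta=1$, $3/2$ and $2$. Let $\delta=\eps^4$ and $K=\eps^{-5}$. We first split the optimum into expensive and cheap elements.

\begin{observation}\label{obs:split}
There are disjoint sets $L,Q\subseteq O$ with $f(L\cup Q)\ge(1-\eps)f(O)$, such that $L$ consists of at most $K$ most expensive elements of $O$, and $c(e)\le\delta\,c(O\setminus L)$ for all $e\in Q$.
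\end{observation}

\begin{proof}
If $|O|\le K$, take $L=O$ and $Q=\varnothing$. Otherwise sort $O$ by decreasing cost and cut its first $K$ elements into $m$ consecutive groups of size $1/\delta$. By Lemma~\ref{lem:damage}, deleting some group $G$ loses at most $\eps f(O)$. Let $L$ and $Q$ be the elements before and after $G$. Each element of $Q$ costs at most $\delta c(G)$.
\end{proof}

Let $c_2$ be the second largest cost in $L$, with $c_2=0$ if $|L|<2$. The next two propositions handle $L$ and $Q$. The case $\beta=3/2$ is needed only in Section~\ref{sec:rand}.

\begin{proposition}\label{prop:large}
A deterministic algorithm with $O_\eps(n)$ queries lists $O_\eps(1)$ sets with the following property. For each $\beta\in\{1,3/2,2\}$, some listed set $Z$ satisfies
\[
f(Z\cup Q)+\lambda f(Z)\ge f(O)-O(\eps)\Gamma
\]
and costs at most $c(L)$, $2c(L)-c_2$ and $2c(L)$, respectively.
\end{proposition}

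\begin{proposition}\label{prop:small}
Let $\beta\in[1,2]$, $c(Z)\le2B$ and $0\le B'\le2B$. A deterministic algorithm with $n\cdot\mathrm{poly}(1/\eps)$ queries returns a set $S$ with $c(S)\le c(Z)+\beta B'$ such that
\[
\Lambda f(S)\ge f(Z\cup Q)+\lambda f(Z)-O(\eps)\Gamma
\]
for every set $Q$ with $c(Q)\le B'$ whose elements cost at most $\delta B'$ each.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\beta\in\{1,2\}$. For every listed $Z$ with $c(Z)\le\beta B$, apply Proposition~\ref{prop:small} with $B'=B-c(Z)/\beta$, and return the best result. Every result costs at most $\beta B$. For the set $Z$ promised by Proposition~\ref{prop:large}, we have $B'\ge B-c(L)\ge c(O\setminus L)$, so the set $Q$ of Observation~\ref{obs:split} qualifies. Hence $\Lambda f(S)\ge(1-O(\eps))f(O)$. It remains to rescale $\eps$.
\end{proof}

\subsection{The Expensive Elements}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
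We first describe a procedure that knows $L$. It keeps a set $H\subseteq L$ and disjoint sets $Z_1,\dots,Z_m\subseteq V\setminus L$, all initially empty. Let $\sigma=\eps\Gamma/K$.

A \emph{step for $r\in L\setminus H$ in $Z_j$} does nothing if $f(r\mid H\cup Z_j)<0$. Otherwise let $i=\lfloor f(r\mid H\cup Z_j)/\sigma\rfloor$, an integer in $[0,Km]$. Take the cheapest $z\notin H\cup Z_1\cup\dots\cup Z_m$ with $f(z\mid H\cup Z_j)\ge i\sigma$. Since $r$ is eligible, $c(z)\le c(r)$. If $z\notin L$, add it to $Z_j$. If $z\in L$, add it to $H$, empty all the sets $Z_1,\dots,Z_m$, and restart. There are at most $K$ restarts. A step that does not restart increases $f(H\cup Z_j)$ by at least $f(r\mid H\cup Z_j)^+-\sigma$.

In each $Z_j$, the procedure makes one step for every $r\in L\setminus H$ if $\beta=1$, and two steps if $\beta\in\{3/2,2\}$. There is one exception. Suppose that $\beta=3/2$ and the two most expensive elements $r_1,r_2$ of $L$ exist and lie outside $H$. Then it makes one step for each of them, followed by one step for whichever now has the larger marginal. The stated cost bounds hold for every set $H\cup Z_j$.

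By Lemma~\ref{lem:damage}, some $j$ has $f(L\cup Q\cup Z_j)\ge(1-\eps)f(L\cup Q)$. Let $Z=H\cup Z_j$. Marginals only decrease, so the steps for an element $r$ gain at least $\beta f(r\mid Z)^+-2\sigma$. In the exceptional case, let $u_1,u_2$ be the positive parts of the marginals of $r_1,r_2$ after their first two steps. The three steps gain at least
\[
u_1+u_2+\max\{u_1,u_2\}-3\sigma\ge\tfrac32(u_1+u_2)-3\sigma .
\]
In all cases, $\sum_{r\in L\setminus H}f(r\mid Z)^+\le\lambda f(Z)+2\eps\Gamma$. By submodularity, this sum is at least $f(L\cup Q\cup Z_j)-f(Z\cup Q)$, which proves the inequality.

A step uses its knowledge of $L$ only to determine $j$, $i$ and whether to restart. There are $\mathrm{poly}(1/\eps)$ steps, each costing $O(n)$ queries. The algorithm tries all sequences of such choices and lists every set $H\cup Z_j$ that it meets.
\end{proof}

\subsection{The Algorithm for a Pool of Cheap Elements}

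Algorithm~\ref{alg:pool} works on a \emph{pool} $W$ with positive weights $\mu$, an objective $g$ and a budget $B_1$. It maintains a prediction $p$ of the optimum, and each pass aims to pay what it would pay if it accepted $e$ with probability $x_e$. A price proportional to the overspending $\Delta$ takes the place of random choices. The vector $\ell$ is the feedback used to update $p$. Let
\[
\rho=\eps^3,\qquad \psi=\frac{\Gamma}{(\eps B')^2},\qquad P=\Big\{p\in[0,1-\rho]^W:\ \sum_ec(e)p_e\le B_1\Big\}.
\]

\begin{algorithm}[t]
\DontPrintSemicolon
\caption{Learned Double Greedy}\label{alg:pool}
$p\gets0$.\;
\For{$t=1$ \KwTo $\rho^{-4}$}{
 Let $x_e=p_e/(\lambda+p_e)$ and $w_e=p_e(1-p_e)/\lambda$ for all $e$, and let $\Delta\gets0$.\;
 \ForEach{$e\in W$, in a pass for $g$ in nondecreasing order of $w_e$}{
  $k_e\gets(\lambda+p_e)\big(a_e-(1-p_e)b_e/\lambda\big)$.\;
  \lIf{$k_e>\psi\Delta^+c(e)$}{accept $e$ and set $\ell_e\gets-b_e$}
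  \lElse{reject $e$ and set $\ell_e\gets a_e^+$}
  $\Delta\gets\Delta+(s_e-x_e)c(e)$.\;
 }
 Record the set $S$ produced by the pass.\;
 $p\gets$ the projection of $(p_e+\rho^3\ell_e/\mu(e))_e$ onto $P$ in the norm $\|z\|^2=\sum_e\mu(e)z_e^2$.\;
}
\end{algorithm}

\begin{lemma}\label{lem:pool}
Let $0<B'\le2B$ and $B_1\le2B'$. Let $g(S)=f(Z_2\cup S)$, where $Z_2$ is disjoint from $W$ and $c(Z_2)=O(B)$. Suppose that $c(W)=O(B'/\eps)$ and $\mu(W)=O(\Gamma/\eps^2)$, and that every $e\in W$ has $c(e)\le\delta B'$ and $g(e\mid\varnothing)\le\mu(e)$. Then for every $Q\subseteq W$ with $c(Q)\le B_1$, some recorded set $S$ satisfies
\[
\Lambda g(S)\ge g(Q)+\lambda g(\varnothing)-O(\eps)\Gamma
\qquad\text{and}\qquad c(S)\le\beta B_1+O(\eps)B'.
\]
\end{lemma}

\begin{proof}
Fix a pass and let $o$ be the indicator vector of $Q$. Lemma~\ref{lem:pass} gives
\begin{equation}\label{eq:hyb}
g(Q)\le g(S)+\sum_e(o_e\ell_e+s_eb_e).
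\end{equation}
Let $\Delta_e$ be the value of $\Delta$ when $e$ is visited. We claim that
\begin{equation}\label{eq:elem}
p_e\ell_e+s_eb_e-\lambda s_ea_e-w_e(1-s_e)b_e\le(x_e-s_e)\,\psi\Delta_e^+c(e).
\end{equation}
If $e$ is accepted, the left side equals $(x_e-1)k_e$. If $e$ is rejected and $a_e\ge0$, it equals $x_ek_e$. In both cases the acceptance rule gives~\eqref{eq:elem}. If $e$ is rejected and $a_e<0$, then $b_e>0$ and the left side is $-w_eb_e\le0$.

We now sum~\eqref{eq:elem} over $e$. First, $\sum_es_ea_e=g(S)-g(\varnothing)$. Second, for each $y\ge0$ the elements with $w_e>y$ form a suffix of the order. Over a suffix, the terms $(1-s_e)b_e$ telescope to at most $g(S)$. Since $w_e\le1/(4\lambda)$, integrating over $y$ gives $\sum_ew_e(1-s_e)b_e\le g(S)/(4\lambda)$. Third, the function $\phi(z)=(z^+)^2/2$ satisfies $\phi(z+y)\le\phi(z)+z^+y+y^2/2$. So the right sides of~\eqref{eq:elem} sum to at most
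\[
-\psi\phi(\Delta)+\frac\psi2\sum_ec(e)^2\le-\psi\phi(\Delta)+\frac\psi2\,\delta B'c(W)=-\psi\phi(\Delta)+O(\eps)\Gamma,
\]
where $\Delta$ is the final value. Together with~\eqref{eq:hyb}, this yields
\begin{equation}\label{eq:round}
g(Q)+\lambda g(\varnothing)+\psi\phi(\Delta)\le\Lambda g(S)+\langle\ell,o-p\rangle+O(\eps)\Gamma .
\end{equation}

Next we bound the feedback. Since $-b_e\le a_e\le\mu(e)$, we have $\ell_e\le\mu(e)$. If $e$ is accepted, then $k_e>0$, so $b_e<\lambda a_e/(1-p_e)\le\mu(e)/\rho$. Hence $|\ell_e|\le\mu(e)/\rho$ in all cases. Let $q=(1-\rho)o\in P$, and let $p'$ be the updated prediction. Projection does not increase the distance to $q$, so
\[
\|p'-q\|^2\le\|p-q\|^2-2\rho^3\langle\ell,q-p\rangle+\rho^4\mu(W).
\]
We sum over the $\rho^{-4}$ passes and use $\|q\|^2\le\mu(W)$. This shows that some pass has $\langle\ell,q-p\rangle\le\rho\mu(W)$. In that pass, $\langle\ell,o-p\rangle\le2\rho\mu(W)=O(\eps)\Gamma$, and~\eqref{eq:round} gives the bound on the value.

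Finally, $x_e\le\beta p_e$ implies $c(S)\le\beta B_1+\Delta^+$. Put $y=\Delta^+/(\eps B')$. By~\eqref{eq:bound}, $g(S)=O(1+\eps y)\Gamma$. Now~\eqref{eq:round} gives $y^2=O(1+\eps y)$, so $y=O(1)$.
\end{proof}

\subsection{The Reduction to a Pool}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
If $B'=0$, return $Z$. Otherwise the algorithm has four stages. It tries all values of the indices $j,k,i$ below and returns the best set found.

\emph{Screening.} Apply Lemma~\ref{lem:screen} to $V'=\{e\notin Z:c(e)\le\delta B'\}$ with threshold $\tau_0=\Gamma/(\eps B')$. Then $c(R_j)\le10\eps B'$. Let $Z_1=Z\cup R_j$. By Lemma~\ref{lem:damage}, some $j$ has $f(Z_1\cup Q)\ge(1-\eps)f(Z\cup Q)$, and we fix it for the analysis.

\emph{Repeated greedy.} Build disjoint lists $A_1,\dots,A_m$ in $V'\setminus R$, one after another. To build $A_k$, let $\tau$ run through $\tau_0,(1-\eps)\tau_0,\dots$, ending with the first value that is at most $\eps\Gamma/B'$. For each $\tau$, scan the unused elements and append $e$ if $f(e\mid Z_1\cup A_k)\ge\tau c(e)$. Stop as soon as $c(A_k)\ge\beta B'$. For $0\le i\le m$, let $X_{k,i}$ be the shortest prefix of $A_k$ of cost at least $i\eps\beta B'$, or all of $A_k$ if there is no such prefix. Define
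\[
W_k=(R\setminus R_j)\cup A_1\cup\dots\cup A_{k-1},\qquad Q_k=Q\setminus(Z_1\cup W_k),\qquad i_k=\lceil c(Q_k)/(\eps B')\rceil .
\]
We claim that $X=X_{k,i_k}$ satisfies
\begin{equation}\label{eq:span}
\sum_{e\in Q_k\setminus X}f(e\mid Z_1\cup X)\le\lambda\big(f(Z_1\cup X)-f(Z_1)\big)+O(\eps)\Gamma .
\end{equation}
This is trivial if $i_k=0$. If the prefix does not exist, the last scan was completed, so the sum is at most $\eps\Gamma$. Otherwise let $\tau$ be the threshold at which the last element of $X$ was appended. Every $e\in Q_k\setminus X$ has $f(e\mid Z_1\cup X)\le\tau c(e)/(1-\eps)$. This follows from the previous scan, or from Lemma~\ref{lem:screen} if $\tau=\tau_0$. On the other hand, $f(Z_1\cup X)-f(Z_1)\ge\tau c(X)\ge\tau\beta c(Q_k)$. Since $f(Z_1\cup X)=O(\Gamma)$, the claim follows.

The sets $X_{k,i_k}$ are disjoint for different $k$. So some $k$ has $f(Z_1\cup X\cup Q)\ge(1-\eps)f(Z_1\cup Q)$. Fix this $k$ and $i=i_k$, and let $Z_2=Z_1\cup X$. By~\eqref{eq:span}, submodularity and $f(Z_1)\ge f(Z)$,
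\begin{equation}\label{eq:inv}
f\big(Z_2\cup(Q\cap W_k)\big)+\lambda f(Z_2)\ge f(Z\cup Q)+\lambda f(Z)-O(\eps)\Gamma .
\end{equation}

\emph{Learning.} Run Algorithm~\ref{alg:pool} with $W=W_k$, $g=f(Z_2\cup\cdot)$ and $B_1=(m-i+1)\eps B'$. Note that $B_1\ge B'-c(Q_k)\ge c(Q\cap W_k)$. The other hypotheses of Lemma~\ref{lem:pool} follow from Lemma~\ref{lem:screen}, since $c(W)\le10B'+3mB'$ and $\mu(W)\le10m\Gamma+3m\tau_0B'$. Hence, for some recorded set $S$, the value $\Lambda f(Z_2\cup S)$ is at least the right side of~\eqref{eq:inv} minus $O(\eps)\Gamma$. The new part $U=R_j\cup X\cup S$ costs at most
\[
10\eps B'+(i\eps\beta+\delta)B'+\beta B_1+O(\eps)B'=\beta B'+O(\eps)B'.
\]

\emph{Trimming.} If the excess $\xi=c(U)-\beta B'$ is positive, greedily cut off up to $m$ disjoint minimal subsets of $U$, each of cost at least $\xi$. Delete the one whose removal from $Z\cup U$ leaves the largest value. The result always meets the cost bound. For the set just analyzed, each subset costs $O(\eps)B'$, so there are $\Omega(1/\eps)$ of them. By Lemma~\ref{lem:damage}, the loss is $O(\eps)\Gamma$.

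In total, the algorithm makes $\mathrm{poly}(1/\eps)$ scans and passes of $O(n)$ queries each.
\end{proof}

\section{The Lower Bound for \texorpdfstring{$\beta<2$}{beta < 2}}\label{sec:lower}

In this section $\delta>0$ is a small constant depending only on $\alpha$, with $1/\delta$ an integer. Let $k=1/\delta^2$ and $\varphi(i)=(1-i/k)^+$.

The ground set consists of three disjoint sets $A,U,C$ of the same even size $N$. Other values of $n$ are handled by adding elements that do not affect $f$. Let $B=1$ and $\xi=(2-\beta)/4$. Elements of $A$, called \emph{candidates}, cost $1-\xi$, and all other elements cost $\xi/(2N)$. Thus one candidate together with any subset of $U\cup C$ is feasible, while two candidates cost more than $\beta$.

The objective depends on three hidden objects:
\begin{itemize}
\item a candidate $r\in A$;
\item weights $w$ on $U$ with $w(U)=1$ and $0\le w(e)\le1/(\delta N)$;
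\item a partition of $C$ into equal halves $C_1,C_2$.
\end{itemize}
For a set $S$, define
\[
t=|S\cap A|,\quad y=\frac{|S\cap U|}N,\quad v=w(S\cap U),\quad x=\frac{|S\cap C|}N,\quad d=\frac{|S\cap C_1|-|S\cap C_2|}N .
\]
Let $\pi=x^2-((|d|-\delta)^+)^2$, and set
\begin{align*}
H(S)&=(1-y)\sum_{j=0}^{t-1}(\varphi(j)+\delta)+\frac{\min\{t,k+1\}}k+\mathbf 1[r\in S]\,\varphi(t-1)\,(y-v),\\
f(S)&=12(x-\pi)+6y(1-\pi)+5H(S).
\end{align*}
Roughly speaking, an ordinary candidate loses its value as $U$ is included, whereas $r$ loses its value only on the support of $w$. The factor $\varphi(t-1)$ erases this difference from queries that contain many candidates.

\subsection{The Analysis}

\begin{lemma}\label{lem:submod}
The function $f$ is non-negative and submodular.
\end{lemma}

\begin{proof}
View $\pi$ as a function of $u_i=2|S\cap C_i|/N$, so that $x=(u_1+u_2)/2$ and $d=(u_1-u_2)/2$. Its partial derivatives are $x\mp\operatorname{sgn}(d)(|d|-\delta)^+$. They are non-negative because $|d|\le x$. They are nondecreasing in $u_1$ and $u_2$ because the second term is $1$-Lipschitz in $d$. So $\pi$ is a nondecreasing supermodular set function, and $0\le\pi\le x\le1$. It follows that $x-\pi$ and $y(1-\pi)$ are non-negative and submodular.

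Let $i=|(S\cap A)-r|$ and $\chi=\mathbf 1[r\in S]$. The term $\min\{t,k+1\}/k$ is non-negative and submodular. The rest of $H$ equals
\[
(1-y)\sum_{j=0}^{i-1}(\varphi(j)+\delta)+\chi\big[\varphi(i)(1-v)+\delta(1-y)\big]\ge0 .
\]
We compute the second differences of this expression at $S$, for elements $e,e'\in U$ and $a,a'\in A-r$ outside $S$:
\begin{align*}
(e,e'):&\quad 0,\\
(r,e):&\quad-\varphi(i)w(e)-\delta/N,\\
(r,a):&\quad(\varphi(i+1)-\varphi(i))(1-v),\\
(a,e):&\quad-(\varphi(i)+\delta)/N+\chi(\varphi(i)-\varphi(i+1))w(e),\\
(a,a'):&\quad(\varphi(i+1)-\varphi(i))(1-y)+\chi(\varphi(i+2)-2\varphi(i+1)+\varphi(i))(1-v).
\end{align*}
The first three are non-positive. So is the fourth, since $w(e)/k\le\delta/N$. The fifth can be positive only if $r\in S$ and $i=k-1$, and then it is at most $1/k$. In that case $t=k$, so the term $\min\{t,k+1\}/k$ contributes $-1/k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
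Let $f_0$ be obtained from the formula for $f$ by replacing $\pi$ with $x^2$ and deleting the last term of $H$. It does not depend on the hidden objects. Suppose that a deterministic algorithm always makes at most $\delta^3N^2/2-1$ queries. Run it with the answers of $f_0$ until it halts or would exceed this number. Let $\mathcal S$ consist of the queried sets and the output, if there is one. We choose the hidden objects so that $f=f_0$ on $\mathcal S$.

Say that a set \emph{tests} a candidate if it contains that candidate and has $t\le k$. Each set tests at most $k$ candidates. Hence some $r\in A$ is tested by at most $k|\mathcal S|/N\le\delta N/2$ sets of $\mathcal S$. Consider the polytope
\[
\Big\{w\in\big[0,\tfrac1{\delta N}\big]^U:\ w(U)=1,\ \ w(S\cap U)=\tfrac{|S\cap U|}N\ \text{ for every }S\in\mathcal S\text{ that tests }r\Big\}.
\]
It contains the uniform vector, so it has a vertex $w$. At most $\delta N/2+1$ coordinates of $w$ lie strictly between the two bounds, and at most $\delta N$ equal the upper bound. For large $N$, the support $D$ of $w$ therefore has size at most $2\delta N$. The last term of $H$ now vanishes on all of $\mathcal S$: sets that test $r$ have $v=y$, and the other sets have $r\notin S$ or $\varphi(t-1)=0$.

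For a uniformly random partition of $C$ into halves, Hoeffding's inequality shows that a fixed set has $|d|>\delta$ with probability at most $2e^{-\delta^2N}$. For large $N$, some partition thus gives $\pi=x^2$ on all of $\mathcal S$. The algorithm then behaves on $f$ as it does on $f_0$. In particular, it halts with an output $S\in\mathcal S$.

Since $c(S)\le\beta$, we have $t\le1$, and so
\[
f(S)\le12x(1-x)+6y(1-x^2)+5(1-y)+10\delta\le8+10\delta .
\]
Indeed, the first three terms are affine in $y$. Their sum is $12x(1-x)+5\le8$ at $y=0$, and $8-2(3x-1)^2$ at $y=1$.

The feasible set $\{r\}\cup(U\setminus D)\cup C_1$ has $x=1/2$, $\pi\le\delta$, $y\ge1-2\delta$ and $v=0$. In particular, $H\ge1$ on this set, and its value is at least $17-30\delta$. For small $\delta$, the ratio $(8+10\delta)/(17-30\delta)$ is below $\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For item~1, only the upper bound remains. Let $\gamma=2-\beta$. For each $r$ with $c(r)\ge\gamma B$, run the $(1/2-\eps,2)$-approximation on $f(\cdot+r)$ with budget $B-c(r)$, and add $r$ to its output. The result costs at most $2B-c(r)\le\beta B$, and it has value at least $(1/2-\eps)f(O)$ if $r\in O$.

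To cover the case that $O$ contains no such $r$, also run the algorithm on the elements cheaper than $\gamma B$. If its output $S$ costs more than $\beta B$, arrange the elements of $S$ as intervals on a circle of length $c(S)\le2B$. Delete those that meet a uniformly random arc of length $c(S)-\beta B$. Each element is deleted with probability at most $(c(S)-\beta B+\gamma B)/c(S)\le\gamma$. There are $O(n)$ possible outcomes, and by Lemma~\ref{lem:damage} the best has value at least $(\beta-1)f(S)$. The total number of queries is $O_\eps(n^2)$.

For item~2, apply Proposition~\ref{prop:small} with $B'=B-c(Z)/\beta$ to every feasible set $Z$ of size at most $K$. The choice $Z=L$ gives the ratio $1/\Lambda-O(\eps)$. Finally, $1/\Lambda>8/17$ whenever $\beta>(9-\sqrt{17})/4\approx1.2192$.
\end{proof}

\section{The Randomized Algorithm}\label{sec:rand}

Let $r$ be the most expensive element of $O$, and let $\kappa=\eps^2/20$. The algorithm returns $\varnothing$ if nothing better is found, so we may assume $O\ne\varnothing$. The main case is the one used by the lower bound, in which $r$ leaves little room for the rest of $O$.

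\begin{proposition}\label{prop:rand}
A randomized algorithm with $n\cdot\mathrm{poly}(1/\eps)$ queries always returns a set of cost at most $3B/2$. If $c(O-r)\le\kappa B$, its expected value is at least $(1/2.123-O(\eps))f(O)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
Let $\gamma=\kappa/(K+2)$ and $\beta_0=2-\gamma$. Run the algorithm of Proposition~\ref{prop:rand}. In addition, for every set $Z$ listed by Proposition~\ref{prop:large} with $c(Z)\le\beta_0B$, apply Proposition~\ref{prop:small} with $\beta=3/2$ and $B'=\frac23(\beta_0B-c(Z))$. Return the best set found. It costs at most $\beta_0B$.

Suppose first that $c_2+c(O\setminus L)/2\ge\gamma B$. The set $Z$ promised for $\beta=3/2$ satisfies
\[
\beta_0B-c(Z)\ge2c(O\setminus L)+c_2-\gamma B\ge\tfrac32\,c(O\setminus L).
\]
So $B'\ge c(O\setminus L)$, and the ratio is at least $24/49-O(\eps)$. Otherwise $c(O-r)\le c(O\setminus L)+Kc_2\le\kappa B$, and Proposition~\ref{prop:rand} applies. Both $24/49$ and $1/2.123=0.47103\ldots$ exceed $0.471$, so a small constant $\eps$ suffices.
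\end{proof}

We now describe the algorithm of Proposition~\ref{prop:rand}. In the rest of this section, let
\[
\lambda=0.723,\qquad\omega=0.4,\qquad\theta=0.1885,\qquad\Lambda=1+\lambda+\omega=2.123 .
\]
Direct calculation shows that
\begin{equation}\label{eq:const}
1-\theta\le\lambda(\lambda+\omega),\qquad(1-\omega\theta)^2\le4\omega(\lambda-\theta),\qquad\theta+\frac1{1+\lambda}\le1 .
\end{equation}

First apply Lemma~\ref{lem:screen} with $Z=\varnothing$, $V'=\{e:c(e)\le\kappa B\}$ and $\tau=\eps\Gamma/(\kappa B)$. Then $c(R)\le B/2$. Every set we output is a subset of $R$ plus at most one element, so it costs at most $3B/2$.

Call $z\notin R$ \emph{harmful} if $f(z\mid R)<-\eps\Gamma$. Since $f(R)\le\Gamma$ and $f\ge0$, submodularity shows that at most $m$ elements are harmful. The randomized double greedy algorithm~\cite{BFNS15} is a $1/2$-approximation for unconstrained maximization with $O(n)$ queries. We run it over the subsets of $R$, once for $f$ and once for $f(\cdot+z)$ for each harmful $z$.

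Next, for each $j\in[m]$, let $W=R\setminus R_j$ and $g=f(R_j\cup\cdot)$. For $z\notin R$, let $g_z=g(\cdot+z)$. Make one pass for $g$, in any order. Accept $e$ with probability $x_e=0$ if $a_e\le\omega b_e^+$, and otherwise with the probability $x_e$ defined by
\begin{equation}\label{eq:prob}
(1-x_e)(a_e-\omega b_e^+)=\lambda x_ea_e .
\end{equation}
Let $S$ be the resulting set. Let $a^z_e$ and $b^z_e$ be the marginals of $g_z$ at the same sets $X$ and $Y$ that define $a_e$ and $b_e$. The \emph{score} of $z$ and its \emph{corrected set} are
\begin{align*}
T_z&=g_z(\varnothing)+\sum_{e\in S}(a^z_e)^++\sum_{e\in W\setminus S}(-b^z_e)^+,\\
S_z&=\{e\in S:a_e^z>0\}\cup\{e\in W\setminus S:b_e^z<0\}.
\end{align*}
We select an element $z$ of nearly maximum score by sampling, as in Lemma~\ref{lem:select} below. We then compute $S_z$ and form $R_j\cup S_z+z$. The algorithm returns the best set obtained in any of these runs.

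\subsection{The Analysis}

\begin{lemma}\label{lem:score}
For every $z\notin R$, we have $g_z(S_z)\ge T_z$.
\end{lemma}

\begin{proof}
Add the elements of $S\cap S_z$ to $\varnothing$ in the order of the pass. By submodularity, $g_z(S\cap S_z)\ge g_z(\varnothing)+\sum_{e\in S}(a_e^z)^+$. Add the elements of $S_z\setminus S$ to $S$ in the reverse order. Each $e$ is added to a subset of the corresponding set $Y-e$, so $g_z(S\cup S_z)\ge g_z(S)+\sum_{e\in W\setminus S}(-b_e^z)^+$. It remains to use $g_z(S_z)+g_z(S)\ge g_z(S\cap S_z)+g_z(S\cup S_z)$.
\end{proof}

\begin{lemma}\label{lem:select}
Given the pass, $n\cdot\mathrm{poly}(1/\eps)$ queries suffice to find $z$ such that $T_z\ge\max_{z'}T_{z'}-\eps\Gamma$ with probability at least $1-\eps$.
\end{lemma}

\begin{proof}
Let $\nu(e)=a_e$ for $e\in S$, and $\nu(e)=(-b_e)^+$ otherwise. These weights are non-negative and do not depend on $z$. By submodularity, the term of $e$ in $T_z$ lies in $[0,\nu(e)]$. All subsets of $R$ are feasible, so $g\le\Gamma$. Hence $\nu(S)\le\Gamma$ by telescoping, and $\nu(W\setminus S)\le\Gamma$ by the reverse-order argument above, applied to $g$.

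If $\nu(W)=0$, then $T_z=g_z(\varnothing)$ can be queried directly. Otherwise sample $e$ with probability $\nu(e)/\nu(W)$, multiply its term by $\nu(W)/\nu(e)$, and add $g_z(\varnothing)\le2\Gamma$. This is an unbiased estimate of $T_z$ with values in $[0,4\Gamma]$, and it costs $O(1)$ queries.

Given $n$ distributions on $[0,1]$, median elimination~\cite{EMM06} uses $O(n\eta^{-2}\log(1/\eta))$ samples and, with probability at least $1-\eta$, finds one whose mean is within $\eta$ of the largest. Apply it with $\eta=\eps/4$.
\end{proof}

The key point is that $r$ has a high score, although the pass was made without knowing $r$.

\begin{lemma}\label{lem:key}
If $r\notin R$ is not harmful, then every $Q\subseteq W$ satisfies $g_r(Q)\le\Lambda\,\E T_r+O(\eps)\Gamma$.
\end{lemma}

\begin{proof}
The function $h=g_r-g$ is nonincreasing, and $h(W)\ge-\eps\Gamma$. Let $d_e=a_e-a^r_e\ge0$ and $d'_e=b^r_e-b_e\ge0$. Let $o$ be the indicator vector of $Q$. From now on we omit the subscript $e$. Telescoping gives
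\[
h(\varnothing)=h(S)+\sum sd,\qquad h(S)=h(W)+\sum(1-s)d'.
\]

We bound $g_r(Q)$ in two ways. The first applies Lemma~\ref{lem:pass} to $g_r$. The second applies it to $g$ and adds $h(Q)\le h(\varnothing)$. Combining the two bounds with weights $1-\theta$ and $\theta$ gives
\[
g_r(Q)\le g_r(S)+\sum\Big[o(1-s)\big(a-(1-\theta)d\big)+(1-o)s\big(b+(1-\theta)d'\big)+\theta sd\Big].
\]
Since $g\ge0$ and $g_r(S)=g(S)+h(S)$, we also have
\[
(\lambda+\omega)g_r(S)\ge\sum\big[\lambda sa+\omega(1-s)b+(\lambda+\omega)(1-s)d'\big]-O(\eps)\Gamma .
\]
Finally,
\[
T_r=g_r(S)+\sum\big[s(d-a)^++(1-s)(-b-d')^+\big].
\]
The numbers $a,b,d,d'$ of an element are determined before its coin is tossed. It therefore suffices to prove, for $o\in\{0,1\}$, that
\begin{align}
&o(1-x)\big(a-(1-\theta)d\big)+(1-o)x\big(b+(1-\theta)d'\big)+\theta xd\notag\\
&\qquad\le\lambda xa+\omega(1-x)b+(\lambda+\omega)(1-x)d'+\Lambda\big[x(d-a)^++(1-x)(-b-d')^+\big].\label{eq:local}
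\end{align}

\textbf{Case 1.} $x=0$. Then $a\le\omega b^+$, and $a+b\ge0$ forces $b\ge0$. The left side of~\eqref{eq:local} is at most $oa\le\omega b$, as required.

In the remaining cases, $a>\omega b^+$ and $0<x\le1/(1+\lambda)$.

\textbf{Case 2.} $x>0$ and $o=1$. The coefficient of $d$ on the left is $x+\theta-1$, which is non-positive by~\eqref{eq:const}. So the left side is at most $(1-x)a$. By~\eqref{eq:prob}, this equals $\lambda xa+\omega(1-x)b^+$. The right side is at least as large: for $b\ge0$ this is immediate, and for $b<0$ we use $\omega(b+d')+\Lambda(-b-d')^+\ge0$.

\textbf{Case 3.} $x>0$ and $o=0$. Since $x/(1-x)\le1/\lambda$, the first inequality of~\eqref{eq:const} gives $(1-\theta)xd'\le(\lambda+\omega)(1-x)d'$. Also $\theta xd\le\theta xa+\Lambda x(d-a)^+$. It remains to show that
\[
x(b+\theta a)\le\lambda xa+\omega(1-x)b .
\]
If $b<0$, then $x=1/(1+\lambda)\ge\omega(1-x)$, and the inequality follows from $\theta\le\lambda$. If $b\ge0$, substitute $x/(1-x)=(a-\omega b)/(\lambda a)$. The inequality becomes
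\[
(1-\omega\theta)ab\le(\lambda-\theta)a^2+\omega b^2,
\]
which holds by the second inequality of~\eqref{eq:const}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rand}]
By Lemma~\ref{lem:damage}, some $j$ has $f(O\cup R_j)\ge(1-\eps)f(O)$. Let $Q=(O-r)\cap W$. By Lemma~\ref{lem:screen}, the elements of $(O-r)\setminus R$ have total marginal at most $\tau\kappa B=\eps\Gamma$ with respect to $R_j$. Hence
\[
f(R_j\cup Q+r)\ge f(O)-O(\eps)\Gamma .
\]
If $r\in R$ or $r$ is harmful, one of the double greedy runs obtains half of this value in expectation. Otherwise Lemmas~\ref{lem:score}, \ref{lem:select} and~\ref{lem:key} give
\[
\E g_z(S_z)\ge(1-\eps)(\E T_r-\eps\Gamma)\ge f(O)/\Lambda-O(\eps)\Gamma .
\]
There are $O(m)$ runs, each using $n\cdot\mathrm{poly}(1/\eps)$ queries.
\end{proof}

\section{Conclusion}\label{sec:conc}

Doubling the budget is necessary and sufficient for a deterministic linear-query algorithm to approach the ratio $1/2$ for SMK. Just below that factor, exceeding $8/17$ takes $\Theta(n^2)$ queries deterministically, while $O(n)$ queries suffice with randomness.

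Three questions remain open. Does randomness also help at $\beta=1$? Where in $[4/9,8/17]$ does the best deterministic linear-query ratio lie for $\beta<2$? What is the smallest $\beta$ at which polynomially many queries reach $1/2-\eps$?

\end{document}
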